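\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Ar}{{\rm A}}
\newcommand{\Ir}{{\rm I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\qdet}{qdet}

\title{Companion Matrices and the Centralizer Construction\\ for the $q$-Yangian}
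\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hopkins and Molev that the $q$-Yangian embeds into a projective limit of centralizers in $\U_q(\gl_n)$. Injectivity follows by setting $q=1$ and evaluating at a block companion matrix. No form of the Poincar\'e--Birkhoff--Witt theorem for the $q$-Yangian is assumed. The quantum Sylvester theorem, which provides the homomorphism, is proved by column operations.

\medskip\noindent
{\it Key words:} $q$-Yangian; Olshanski algebra; quantum Sylvester theorem; companion matrix
\end{abstract}

\section{Introduction}

The {\it centralizer construction\/} of Olshanski~\cite{o} produces the Yangian $\Y(\gl_m)$ from classical enveloping algebras. For fixed $m$, the centralizers of $\gl_{n-m}$ in $\U(\gl_n)$ form a projective system, whose limit is the tensor product of $\Y(\gl_m)$ and a polynomial algebra. A detailed exposition, covering the twisted Yangians as well, was given by Molev and Olshanski~\cite{mo}. Molev~\cite{m} found a second embedding of the Yangian into the limit, in which the generators go to quantum minors.

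Hopkins and Molev~\cite{hm} carried the second embedding over to quantized enveloping algebras. They defined a projective limit $\Ar_m$ of centralizers $\Ar_m(n)\subset\U_q(\gl_n)$ and a homomorphism
\begin{equation}\label{emb}
\vp:\wt\Y_q(\gl_m)\to\Ar_m,
\end{equation}
where $\wt\Y_q(\gl_m)$ is the $q$-Yangian with normalized generators. Their main theorem \cite[Theorem~5.4]{hm} says that $\vp$ is injective. Their proof, the only one we know of, has three steps. The map is obtained from a quantum Sylvester theorem, which is derived from identities between complementary minors in $\U_q(\wh\gl_n)$ and $\U_{q^{-1}}(\wh\gl_n)$. A weak Poincar\'e--Birkhoff--Witt theorem for the $q$-Yangian, whose proof is a straightening procedure as in \cite{mrs}, then reduces injectivity to the algebraic independence of the coefficients of certain determinants at $q=1$. That independence is established by a rank computation, using minors of a matrix of elementary symmetric functions and a block Vandermonde matrix.

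In this paper we prove the same theorem (see Theorem~\ref{thm:main} below). We keep the idea of setting $q=1$ and shorten all three steps. The main point is that the determinants in question can be given any prescribed coefficients by writing those coefficients into the first block row of a companion matrix. This removes the rank computation and both of its lemmas. The straightening is not needed either, since it is enough to know that the generators commute modulo $q-1$. Finally, one column operation replaces the complementary minor identities (see Theorem~\ref{thm:syl}). Apart from the evaluation homomorphism, we quote two standard facts, both also taken as known in \cite{hm}: a quantum minor commutes with its own entries, and the Poincar\'e--Birkhoff--Witt theorem holds for $\U_q(\gl_n)$.

The tools themselves are not new. Companion matrices are the usual way to linearize a matrix polynomial~\cite{glr}. Evaluation at sparse matrices built from chains of basis vectors is used in the classical centralizer construction to prove the independence of the entries of matrix powers; see \cite{mo,o}. Our substitute for straightening is a form of Nakayama's lemma. Noncommutative Sylvester theorems are due to Gelfand and Retakh~\cite{gr} and Krob and Leclerc~\cite{kl}. The column operation is adapted from the treatment of Schur complements of $q$-Manin matrices by Chervov, Falqui, Rubtsov and Silantyev~\cite{cfrs}; see also Pop~\cite{p}. The relations for the Schur complement are obtained by inverting twice, as in \cite{hm}; cf.\ Brundan and Kleshchev~\cite{bk}.

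\section{Notation and preliminaries}\label{sec:def}

Our conventions are those of \cite{hm,mrs}. Let $q$ be an indeterminate and put $\A=\CC[q,q^{-1}]$. Algebras are over $\CC(q)$ unless stated otherwise. With indices running over $1,\dots,n$, set
\begin{equation}\label{R}
\begin{aligned}
R(u,v)={}&(u-v)\sum_{i\ne j}E_{ii}\ot E_{jj}+(q^{-1}u-qv)\sum_iE_{ii}\ot E_{ii}\\
&+(q^{-1}-q)\,u\sum_{i>j}E_{ij}\ot E_{ji}+(q^{-1}-q)\,v\sum_{i<j}E_{ij}\ot E_{ji}.
\end{aligned}
\end{equation}
The {\it quantum affine algebra\/} $\U_q(\wh\gl_n)$ is generated by the coefficients of the series
\[
t_{ij}(u)=\sum_{r\geqslant0}t_{ij}^{(r)}u^{-r},\qquad
\bar t_{ij}(u)=\sum_{r\geqslant0}\bar t_{ij}^{\,(r)}u^{r},
\]
which form $n\times n$ matrices $T(u)$ and $\ol T(u)$. The constant terms of $T(u)$ and $\ol T(u)$ are required to be lower and upper triangular respectively, with $t_{ii}^{(0)}$ and $\bar t_{ii}^{\,(0)}$ inverse to each other. The remaining relations are
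\begin{equation}\label{RTT}
R(u,v)\,K_1(u)L_2(v)=L_2(v)K_1(u)\,R(u,v)
\qquad\text{for}\quad (K,L)=(T,T),\ (\ol T,\ol T),\ (\ol T,T),
\end{equation}
where $K_1=K\ot1$ and $L_2=1\ot L$. The mixed relation at $u=0$ gives
\begin{equation}\label{cartan}
t_{ia}(v)\,\bar t_{jj}^{\,(0)}=q^{\delta_{ij}-\delta_{aj}}\,\bar t_{jj}^{\,(0)}\,t_{ia}(v).
\end{equation}

The algebra $\U_q(\gl_n)$ is defined in the same way, with constant matrices $T=[t_{ij}]$ and $\ol T=[\bar t_{ij}]$, and with $-R(0,1)$ in place of $R(u,v)$. The {\it evaluation homomorphism\/} $\U_q(\wh\gl_n)\to\U_q(\gl_n)$ is given by
\begin{equation}\label{eval}
T(u)\mapsto T-\ol Tu^{-1},\qquad \ol T(u)\mapsto\ol T-Tu;
\end{equation}
see \cite{j,mrs}. It shows that both $t_{ia}$ and $\bar t_{ia}$ commute with $\bar t_{jj}$ according to the rule \eqref{cartan}.

The {\it $q$-Yangian\/} $\Y_q(\gl_n)\subset\U_q(\wh\gl_n)$ is generated by all $t_{ij}^{(r)}$ and $\bar t_{ii}^{\,(0)}$. Put
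\[
\tau_{ij}(u)=\sum_{r\geqslant0}\tau_{ij}^{(r)}u^{-r}=t_{ij}(u)\,\bar t_{jj}^{\,(0)}.
\]
Then $\tau_{ij}^{(0)}=\delta_{ij}$ for $i\leqslant j$. The other coefficients $\tau_{ij}^{(r)}$ generate a subalgebra $\wt\Y_q(\gl_n)$, and we call them its {\it generators\/}. Likewise, put
\[
\tau_{ij}=t_{ij}\,\bar t_{jj},\qquad \bar\tau_{ij}=\bar t_{ij}\,\bar t_{jj}.
\]
The $n^2$ elements $\tau_{ij}$ with $i>j$ and $\bar\tau_{ij}$ with $i\leqslant j$ generate a subalgebra $\wt\U_q(\gl_n)$ of $\U_q(\gl_n)$. We write $\wt\U_\A$ for the $\A$-subalgebra which they generate.

For $a_1<\dots<a_r$ and any $b_1,\dots,b_r$, the {\it quantum minor\/} of $T(u)$ is
\begin{equation}\label{minor}
t^{\,a_1\dots a_r}_{\,b_1\dots b_r}(u)=\sum_{\sigma\in\mathfrak S_r}(-q)^{-l(\sigma)}\,
t_{a_{\sigma(1)}b_1}(u)\,t_{a_{\sigma(2)}b_2}(q^{-2}u)\cdots t_{a_{\sigma(r)}b_r}(q^{-2r+2}u),
\end{equation}
where $l(\sigma)$ is the number of inversions. The same formula defines the quantum minors of any matrix of series. The minor formed by all rows and columns of a square matrix, in increasing order, is denoted by $\qdet$.

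We shall use the following two facts.
\begin{itemize}
\item[(C)] If $a$ is a row index and $b$ is a column index of a quantum minor of $T(u)$ or $\ol T(u)$, then this minor commutes with $t_{ab}(v)$ and $\bar t_{ab}(v)$; see \cite[(4.13)]{mrs}.
\item[(P)] The $\A$-algebra $\U^\circ$ defined by the generators and relations of $\U_q(\gl_n)$ is a free $\A$-module, and hence a subring of $\U_q(\gl_n)$. This is part of the Poincar\'e--Birkhoff--Witt theorem for $\U_q(\gl_n)$; see \cite[Proposition~2.1]{gm}.
\end{itemize}
In \cite{mrs} the parameter is a nonzero complex number other than a root of unity. All relations are defined over $\mathbb Q(q)$, so a transcendental value gives (C) in our setting.

At $q=1$ the matrix $-R(0,1)$ is the identity. Hence $\U^\circ/(q-1)\U^\circ$ is the commutative ring of polynomials in the $t_{ij}$ with $i>j$, the $\bar t_{ij}$ with $i<j$, and the $t_{jj}^{\pm1}$. The $n^2$ generators of $\wt\U_\A$ become $t_{ij}t_{jj}^{-1}$, $\bar t_{ij}t_{jj}^{-1}$ and $t_{jj}^{-2}$. These are algebraically independent and so may be given arbitrary values. Thus, by (P), every pair of complex $n\times n$ matrices, with $X$ lower unitriangular and $\ol X$ upper triangular, defines a homomorphism of $\CC$-algebras
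\begin{equation}\label{eps}
\ve:\wt\U_\A\to\CC,\qquad q\mapsto1,\quad [\tau_{ij}]\mapsto X,\quad[\bar\tau_{ij}]\mapsto\ol X.
\end{equation}
The matrix $\ol X$ is allowed to be singular.

\section{Schur complements and the quantum Sylvester theorem}\label{sec:syl}

Let $1\leqslant m\leqslant n$ and put
\[
N=n-m,\qquad \Pc=\{1,\dots,m\},\qquad\Qc=\{m+1,\dots,n\},\qquad\Bc_i=\{i\}\cup\Qc\quad(i\in\Pc).
\]
Subscripts will indicate the rows and columns of a submatrix. If $M$ is an $n\times n$ matrix with $M_{\Qc\Qc}$ invertible, its {\it Schur complement\/} is
\[
S=M_{\Pc\Pc}-M_{\Pc\Qc}\,(M_{\Qc\Qc})^{-1}M_{\Qc\Pc}.
\]
If $M$ is also invertible, then $S^{-1}=(M^{-1})_{\Pc\Pc}$, over any ring. Over a commutative ring, clearing the first column of $M_{\Bc_i\Bc_j}$ below its top entry gives
\begin{equation}\label{schur}
\det M_{\Bc_i\Bc_j}=\det M_{\Qc\Qc}\cdot S_{ij}.
\end{equation}

We apply the same operation to quantum minors. The matrices $T(u)$, $\ol T(u)$ and their $\Qc\times\Qc$ blocks are invertible, because their constant terms are. Let $S(u)=[s_{ij}(u)]$ and $\ol S(u)$ be the two Schur complements, and set
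\[
d(u)=\qdet T(u)_{\Qc\Qc},\qquad\bar d(u)=\qdet\ol T(u)_{\Qc\Qc}.
\]
The constant terms of these two series are $\prod_{k\in\Qc}t_{kk}^{(0)}$ and its inverse. The arguments of this section apply equally when $q$ is a nonzero complex number other than a root of unity.

\begin{lem}\label{lem:col}
For $a_1<\dots<a_r$ and $b_1<\dots<b_r$ in $\Pc$ we have
\[
t^{\,a_1\dots a_r,\,m+1\dots n}_{\,b_1\dots b_r,\,m+1\dots n}(u)
=d(u)\,s^{\,a_1\dots a_r}_{\,b_1\dots b_r}(q^{-2N}u).
\]
The corresponding identity holds for $\ol T(u)$.
\end{lem}

\begin{proof}
Tensor with the $q$-exterior algebra on $\psi_1,\dots,\psi_n$, in which $\psi_a^2=0$ and $\psi_a\psi_b=-q\,\psi_b\psi_a$ for $a<b$. Put $\xi_b(u)=\sum_a\psi_a\,t_{ab}(u)$. When arguments are omitted in a product, the $k$-th factor is taken at $q^{-2k+2}u$. Thus \eqref{minor} is the coefficient of $\psi_{a_1}\cdots\psi_{a_r}$ in $\xi_{b_1}\cdots\xi_{b_r}$. We have the usual relations
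\begin{equation}\label{xi}
\xi_a\,\xi_a=0,\qquad\xi_a\,\xi_b=-q\,\xi_b\,\xi_a\quad(a<b).
\end{equation}
Indeed, $R(u,q^{-2}u)$ kills the vectors $e_a\ot e_a$ and $e_a\ot e_b+q\,e_b\ot e_a$ with $a<b$. By \eqref{RTT}, so does $R(u,q^{-2}u)\,T_1(u)T_2(q^{-2}u)$, and for $i<j$ the entry of this matrix in row $(i,j)$ and any column $(a,b)$ is $(1-q^{-2})\,u\,t^{\,ij}_{\,ab}(u)$.

Now subtract from a column $b\in\Pc$ a combination of the columns in $\Qc$:
\[
\eta_b(u)=\xi_b(u)-\sum_{c\in\Qc}\xi_c(u)\,\bigl((T(u)_{\Qc\Qc})^{-1}T(u)_{\Qc\Pc}\bigr)_{cb}
=\sum_{a\in\Pc}\psi_a\,s_{ab}(u).
\]
Then
\[
\xi_{b_1}\cdots\xi_{b_r}\,\xi_{m+1}\cdots\xi_n
=(-q)^{rN}\xi_{m+1}\cdots\xi_n\,\xi_{b_1}\cdots\xi_{b_r}
=(-q)^{rN}\xi_{m+1}\cdots\xi_n\,\eta_{b_1}\cdots\eta_{b_r}.
\]
For the second equality, replace $\xi_{b_k}$ by $\eta_{b_k}$ in the order $k=r,\dots,1$. Each extra term begins with a product of $\xi$'s in which some $c\in\Qc$ is repeated, so it vanishes by \eqref{xi}.

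Compare the coefficients of $\psi_{a_1}\cdots\psi_{a_r}\psi_{m+1}\cdots\psi_n$. The $\eta$'s involve only $\psi_1,\dots,\psi_m$, so on the right only the term $d(u)\,\psi_{m+1}\cdots\psi_n$ of $\xi_{m+1}\cdots\xi_n$ contributes. Reordering the $\psi$'s cancels $(-q)^{rN}$ and gives the identity. The proof for $\ol T(u)$ is the same.
\end{proof}

Let $T^\flat(u)$ and $\ol T^\flat(u)$ be the $m\times m$ matrices with entries $\qdet T(u)_{\Bc_i\Bc_j}$ and $\qdet\ol T(u)_{\Bc_i\Bc_j}$. The next statement contains the quantum Sylvester theorem \cite[Theorem~3.6]{hm}.

\begin{thm}\label{thm:syl}
The assignment $T(u)\mapsto T^\flat(u)$, $\ol T(u)\mapsto\ol T^\flat(u)$ is a homomorphism $\U_q(\wh\gl_m)\to\U_q(\wh\gl_n)$. It takes $\bar t_{jj}^{\,(0)}$ to $\prod_{k\in\Bc_j}\bar t_{kk}^{\,(0)}$, and hence $\Y_q(\gl_m)$ into $\Y_q(\gl_n)$. Its image commutes with $t_{kl}(v)$ and $\bar t_{kl}(v)$ for $k,l\in\Qc$, and
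\[
\qdet T^\flat(u)=\qdet T(u)\,d(q^{-2}u)\cdots d(q^{-2m+2}u).
\]
\end{thm}

\begin{proof}
For invertible $K$ and $L$, relation \eqref{RTT} is equivalent to
\[
K_1(u)^{-1}L_2(v)^{-1}R(u,v)=R(u,v)\,L_2(v)^{-1}K_1(u)^{-1}.
\]
The matrix \eqref{R} commutes with the coordinate projection onto $\CC^m\ot\CC^m$ and acts on that subspace as the $R$-matrix for $\gl_m$. So the last relation passes to the $\Pc\times\Pc$ blocks of $K(u)^{-1}$ and $L(v)^{-1}$. Inverting these blocks, we see that $S(u)$ and $\ol S(u)$ satisfy \eqref{RTT}. Since $R(u,v)$ is homogeneous, so do $S(q^{-2N}u)$ and $\ol S(q^{-2N}u)$.

Lemma~\ref{lem:col} with $r=1$ gives
\begin{equation}\label{flat}
T^\flat(u)=d(u)\,S(q^{-2N}u),\qquad\ol T^\flat(u)=\bar d(u)\,\ol S(q^{-2N}u).
\end{equation}
By (C), the series $d$, $\bar d$ and the entries of $T^\flat$, $\ol T^\flat$ commute with all $t_{kl}(v)$ and $\bar t_{kl}(v)$ for $k,l\in\Qc$, and therefore with $d(v)$ and $\bar d(v)$. Thus the invertible factors $d$, $\bar d$ in \eqref{flat} commute with each other and with the entries of $S$, $\ol S$. It follows that $T^\flat$, $\ol T^\flat$ satisfy \eqref{RTT}.

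The blocks $T(u)_{\Pc\Qc}$ and $\ol T(u)_{\Qc\Pc}$ have zero constant terms, so $S(u)$ and $\ol S(u)$ have the same constant terms as $T(u)_{\Pc\Pc}$ and $\ol T(u)_{\Pc\Pc}$. With \eqref{flat}, this verifies the remaining defining relations and gives the image of $\bar t_{jj}^{\,(0)}$. Finally, \eqref{flat} yields
\[
\qdet T^\flat(u)=d(u)\,d(q^{-2}u)\cdots d(q^{-2m+2}u)\,\qdet S(q^{-2N}u),
\]
and $d(u)\qdet S(q^{-2N}u)=\qdet T(u)$ by Lemma~\ref{lem:col} with $r=m$.
\end{proof}

\section{Embedding of the $q$-Yangian into the Olshanski algebra}\label{sec:emb}

Fix $m\geqslant1$. For $n\geqslant m$, let $\Ar_m(n)$ consist of the elements of $\wt\U_q(\gl_n)$ which commute with all $\tau_{kl}$ and $\bar\tau_{kl}$ for $k,l\in\Qc$. It is filtered by $\deg\tau_{ij}=0$, $\deg\bar\tau_{ij}=1$. Let $\Ir(n)$ be the left ideal $\sum_{i}\wt\U_q(\gl_n)\,\bar\tau_{in}$. For $n>m$, each $x\in\Ar_m(n)$ is congruent modulo $\Ir(n)$ to a unique element $o_n(x)$ of $\wt\U_q(\gl_{n-1})$, and
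\[
o_n:\Ar_m(n)\to\Ar_m(n-1)
\]
is a homomorphism of filtered algebras. This is the usual projection of Harish-Chandra type; its verification is recalled in Remark~\ref{rem:proj}.

\begin{defin}[\cite{hm}]
The {\it Olshanski algebra\/} $\Ar_m$ is the algebra of sequences $(x_n)_{n\geqslant m}$ of bounded degree such that $x_n\in\Ar_m(n)$ and $o_n(x_n)=x_{n-1}$ for $n>m$. The operations are componentwise.
\end{defin}

Compose the homomorphism of Theorem~\ref{thm:syl} with \eqref{eval}, and let $\vp_n$ be the restriction to $\wt\Y_q(\gl_m)$. Thus
\begin{equation}\label{phin}
\vp_n\bigl(\tau_{ij}(u)\bigr)=\qdet(T-\ol Tu^{-1})_{\Bc_i\Bc_j}\cdot\bar t_{jj}\,\bar t_{m+1,m+1}\cdots\bar t_{nn},
\end{equation}
which is the map considered in \cite{hm}.

\begin{prop}\label{prop:phi}
The sequence $\vp=(\vp_n)_{n\geqslant m}$ is a homomorphism $\wt\Y_q(\gl_m)\to\Ar_m$.
\end{prop}

\begin{proof}
Write $\Bc_i=\{a_0<\dots<a_N\}$ and $\Bc_j=\{b_0<\dots<b_N\}$. Expand \eqref{phin}, and use \eqref{cartan} to move each $\bar t_{bb}$ next to the factor from column $b$. This gives
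\begin{equation}\label{expand}
\vp_n\bigl(\tau_{ij}(u)\bigr)=\sum_\sigma(-q)^{-l(\sigma)}q^{c(\sigma)}
\prod_{k=0}^{N}\bigl(\tau_{a_{\sigma(k)}b_k}-\bar\tau_{a_{\sigma(k)}b_k}\,q^{2k}u^{-1}\bigr).
\end{equation}
Here $\sigma$ permutes $0,\dots,N$, the index $k$ increases from left to right, and $c(\sigma)$ counts the pairs $k<k'$ with $a_{\sigma(k')}=b_k$. Hence $\vp_n(\tau_{ij}^{(r)})$ lies in $\wt\U_\A$ and has degree at most $r$. It lies in $\Ar_m(n)$ by Theorem~\ref{thm:syl}.

If $n>m$, then $a_N=b_N=n$, and the last factor in \eqref{expand} is congruent to $\delta_{\sigma(N),N}$ modulo $\Ir(n)$. When $\sigma(N)=N$, deleting this fixed point changes neither $l(\sigma)$ nor $c(\sigma)$. Therefore $o_n\circ\vp_n=\vp_{n-1}$.
\end{proof}

Injectivity rests on two observations. The first is that at $q=1$ the images of the generators can take any values.

\begin{lem}\label{lem:comp}
Let $p\geqslant1$ and $n=(p+1)m$. Let $F_0,\dots,F_p$ be complex $m\times m$ matrices with $F_0$ lower unitriangular. Then there is a homomorphism $\ve$ of the form \eqref{eps} such that
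\[
\ve\,\vp_n\bigl(\tau_{ij}^{(r)}\bigr)=(F_r)_{ij}\qquad\text{for}\quad 0\leqslant r\leqslant p,\quad i,j\in\Pc.
\]
\end{lem}

\begin{proof}
Put $z=u^{-1}$ and form the companion matrix with $m\times m$ blocks
\[
M=\left(\begin{array}{c|cccc}
F_0&zF_p&zF_{p-1}&\cdots&zF_1\\ \hline
0&1&-z&&\\
\vdots&&\ddots&\ddots&\\
0&&&1&-z\\
-1&&&&1
\end{array}\right).
\]
It equals $X-\ol Xz$ with $X$ lower unitriangular and $\ol X$ upper triangular, so it defines a homomorphism $\ve$. By \eqref{expand}, we have $\ve\,\vp_n(\tau_{ij}(u))=\det M_{\Bc_i\Bc_j}$. Now $\det M_{\Qc\Qc}=1$, and $-(M_{\Qc\Qc})^{-1}M_{\Qc\Pc}$ is the block column with entries $z^{p-1},\dots,z,1$. So \eqref{schur} gives
\[
\det M_{\Bc_i\Bc_j}=(F_0+F_1z+\dots+F_pz^p)_{ij}.\qedhere
\]
\end{proof}

The second observation is that the generators commute modulo $q-1$. Give the generator $\tau_{ij}^{(r)}$ {\it height\/} $r+1$, and let $W_p\subset\wt\Y_q(\gl_m)$ be the $\A$-span of all products of generators of total height at most $p$. There are finitely many such products. The module $W_p$ is torsion-free, as it lies in a vector space over $\CC(q)$. Since $\A$ is a principal ideal domain, $W_p$ is free of finite rank. Fix any total order on the generators.

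\begin{lem}\label{lem:comm}
The ordered monomials of height at most $p$ span $W_p/(q-1)W_p$ over $\CC$.
\end{lem}

\begin{proof}
Take the entry in row $(i,j)$ and column $(a,b)$ of \eqref{RTT} with $K=L=T$. Each term contains one factor from column $a$ of $T$ and one from column $b$. By \eqref{cartan}, right multiplication by $\bar t_{aa}^{\,(0)}\bar t_{bb}^{\,(0)}$ replaces each $t$ by $\tau$, up to powers of $q$. Since $R(u,v)$ equals the scalar $u-v$ at $q=1$, the result has the form
\[
(u-v)\,[\tau_{ia}(u),\tau_{jb}(v)]=(q-1)\,(u\,G+v\,H),
\]
where $G$ and $H$ are $\A$-linear combinations of products of some $\tau_{kl}(u)$ and some $\tau_{k'l'}(v)$, in either order. The coefficient of $u^{1-r}v^{-s}$ gives
\[
[\tau_{ia}^{(r)},\tau_{jb}^{(s)}]-[\tau_{ia}^{(r-1)},\tau_{jb}^{(s+1)}]\in(q-1)W_{r+s+2}
\qquad(r,s\geqslant0),
\]
with $\tau_{ia}^{(-1)}=0$. By induction on $r$, the first commutator lies in $(q-1)W_{r+s+2}$. So the factors of any product of height at most $p$ may be permuted modulo $(q-1)W_p$.
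\end{proof}

\begin{thm}[Hopkins and Molev]\label{thm:main}
The homomorphism $\vp:\wt\Y_q(\gl_m)\to\Ar_m$ is injective.
\end{thm}

\begin{proof}
Every element of $\wt\Y_q(\gl_m)$ falls into some $W_p$ after clearing denominators. It therefore suffices to show that $\vp_n(w)\ne0$ for every nonzero $w\in W_p$, where $p\geqslant1$ and $n=(p+1)m$. Since $W_p$ is free, we may divide $w$ by a power of $q-1$ and assume that $w\notin(q-1)W_p$. By Lemma~\ref{lem:comm},
\[
w=f+(q-1)\,w',\qquad w'\in W_p,
\]
where $f$ is a nontrivial $\CC$-linear combination of ordered monomials of height at most $p$. Read $f$ as a nonzero polynomial in commuting variables, and choose complex values $\tau_{ij}^{(r)}=(F_r)_{ij}$ of the generators at which its value $f(F)$ is nonzero. We have $\vp_n(W_p)\subset\wt\U_\A$ by \eqref{expand}, and the homomorphism $\ve$ of Lemma~\ref{lem:comp} gives
\[
\ve\,\vp_n(w)=f(F)\ne0.\qedhere
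\]
\end{proof}

We also recover the Poincar\'e--Birkhoff--Witt theorem for $\wt\Y_q(\gl_m)$, including the spanning property; cf.~\cite{gm,hm}.

\begin{cor}\label{cor:pbw}
For every total order on the generators, the ordered monomials are a basis of $\wt\Y_q(\gl_m)$.
\end{cor}

\begin{proof}
Each map $\ve\,\vp_n$ kills $(q-1)W_p$. So Lemmas~\ref{lem:comp} and~\ref{lem:comm} show that the ordered monomials of height at most $p$ are a basis of $W_p/(q-1)W_p$. Their coordinates in an $\A$-basis of $W_p$ thus form a square matrix which is invertible at $q=1$, and hence over $\CC(q)$. Now let $p$ increase.
\end{proof}

\begin{remark}\label{rem:proj}
For completeness we check that the maps $o_n$ in the definition of $\Ar_m$ exist, following the classical argument \cite[Proposition~2.2]{mo}. The ordered monomials in the $n^2$ generators of $\wt\U_q(\gl_n)$ are a basis, for any order. They are linearly independent by \eqref{eps}, and they span by \eqref{eval} and Corollary~\ref{cor:pbw}, whose proof does not use the $o_n$.

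Place the $\tau_{nj}$ with $j<n$ first and the $\bar\tau_{in}$ with $i\leqslant n$ last. By the defining relations, the elements within each group commute up to powers of $q$, and $\bar\tau_{nn}$ commutes with every generator up to a power of $q$. Hence $\Ir(n)$ is spanned by the basis monomials containing some $\bar\tau_{in}$. Similarly, the right ideal ${\rm J}(n)$ generated by the $\tau_{nj}$ with $j<n$ and by $\bar\tau_{nn}$ is spanned by the monomials containing one of these elements. The centralizer $Z$ of $\bar\tau_{nn}$ is spanned by the monomials with equally many factors $\tau_{nj}$ and $\bar\tau_{in}$, where $i,j<n$. So $Z\cap\Ir(n)=Z\cap{\rm J}(n)$ is a two-sided ideal of $Z$, complementary to $\wt\U_q(\gl_{n-1})$.

The projection of $Z$ along this ideal is a homomorphism fixing $\wt\U_q(\gl_{n-1})$, so it maps $\Ar_m(n)\subset Z$ into $\Ar_m(n-1)$. It respects the filtration, because the automorphisms $T\mapsto cT$, $\ol T\mapsto c^{-1}\ol T$ show that $\deg$ comes from a grading in which the basis monomials are homogeneous.
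\end{remark}

\end{document}
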